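\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,booktabs}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{\huge Multi-Quota Trees for the Bi-Objective Traveling Thief Problem: A $(1+\varepsilon,\,3.6)$-Approximation Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Bi-Objective Traveling Thief Problem (BI-TTP), in which a thief visits all cities, collects items, and slows down as the knapsack fills. A recent quantum annealing approach explores the Pareto front of this problem without a guarantee on solution quality. The best known polynomial-time guarantee for metric distances loses a factor of $9+\eps$ in profit and another factor of $9+\eps$ in travel time. We give a deterministic polynomial-time algorithm that reduces these factors to $1+\eps$ and $3.5912+\eps$, for every fixed $\eps>0$, and never exceeds the knapsack capacity. At the speed ratio of the standard benchmarks, the time factor is $3.03+\eps$. The profit factor cannot be lowered to $1$ unless $\mathrm{P}=\mathrm{NP}$. The main tool is a local search for a tree that is almost as short as an unknown path and almost matches it in any constant number of quotas at once. We also show that the annealing iteration can lose an unbounded factor in travel time, even with an exact solver. All results are analytical.
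\end{abstract}

\section{Introduction}
Many planning tasks couple several NP-hard problems and judge the outcome by conflicting criteria. Their Pareto fronts can be exponentially large and hard to compute. One therefore looks for a small set of solutions that comes within stated factors of every feasible solution in every objective~\cite{py}.

The Traveling Thief Problem (TTP)~\cite{bonyadi} is a standard model of such coupling. Every collected item raises the profit and slows the rest of the tour. In the bi-objective version (BI-TTP)~\cite{blank}, a set of feasible solutions is an \emph{$(\alpha,\beta)$-approximate Pareto set} if, for every feasible solution, it contains one with at least $1/\alpha$ times the profit and at most $\beta$ times the travel time.

Viet, Tung, Chien, and Hwang~\cite{viet} approach the BI-TTP with the $\eps$-constraint method. They confine the profit to an interval, and then alternate between a quantum annealing (QA) step and an update of the speeds. They show that the iteration converges, but do not bound its distance from the optimum. The first guarantee is due to Eube, Luo, R\"oglin, and Sturm~\cite{elrs}, who compute a $(9+\eps,9+\eps)$-approximate Pareto set in polynomial time. To our knowledge, this is the best bound to date. It allows about eight ninths of the profit to be lost.

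We show that almost no profit needs to be lost, and that the time factor can be reduced as well. Like~\cite{viet}, we minimize time under constraints on profit. However, we impose one constraint for each class of items with similar weight-to-profit ratio, which controls profit and load together. Our contributions are the following.
\begin{itemize}
\item We compute a $(1+\eps,\gamma+\eps)$-approximate Pareto set for the metric BI-TTP in polynomial time, where $\gamma<3.5912$ solves $\gamma\ln\gamma=\gamma+1$. If the maximum speed is at most ten times the minimum speed, $\gamma$ can be replaced by $3.03$ (Theorem~\ref{thm:main}).
\item We extend the comparison between trees and paths of Chaudhuri et al.~\cite{cgrt} from one quota to any constant number of quotas, with an arbitrarily small loss in each (Theorem~\ref{thm:tree}).
\item We give instances on which the iteration of~\cite{viet} is slower than the optimum by a factor approaching $(1+v_{\max}/v_{\min})/2$ (Proposition~\ref{prop:qa}).
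\end{itemize}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:model} states the problem and the main theorem. Section~\ref{sec:method} reduces the BI-TTP to a tree problem, which Section~\ref{sec:solve} solves. Section~\ref{sec:compare} compares the guarantees, and Section~\ref{sec:conclusion} concludes. The proofs are in the Appendix.

\section{Related Works}\label{sec:related}
\textbf{The Traveling Thief Problem.} Most work on the BI-TTP is heuristic, including~\cite{blank,viet}. Guarantees were first obtained with one component fixed. For a fixed route, Neumann et al.~\cite{neumann} give an approximation scheme for the single-objective packing problem. For a fixed picking plan, Bossek et al.~\cite{bossek} obtain the factor $3.59$ in a setting where the cost per unit distance, rather than the speed, is linear in the load. Line and star metrics are treated in~\cite{elnnr}. For a fixed picking plan with polynomially bounded weights, \cite{elrs} gives the factor $2e+\eps$ in every metric. The $(9+\eps,9+\eps)$ result of~\cite{elrs} optimizes both components, using capacitated orienteering and knapsack subroutines. It allows any monotone speed law, and it applies whether or not all cities must be visited.

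\textbf{Trees and Paths for Routing Problems.} Concatenating tours of increasing length goes back to Blum et al.~\cite{blum} for the minimum latency problem. Goemans and Kleinberg~\cite{gk} choose the tours by a shortest-path computation, traverse each in its better direction, and arrive at the constant $\gamma$. Our routing step adapts their method. Chaudhuri et al.~\cite{cgrt} find a tree on a prescribed number of vertices whose length is within $1+\eps$ of the best such path. Guessing a few vertices of the optimum for such a purpose is due to Arora and Karakostas~\cite{ak}. Post and Swamy~\cite{ps} and Dezfuli et al.~\cite{dfps} compare a prize-collecting tree with collections of rooted walks, and our Lemma~\ref{lem:pc} is a small extension of~\cite{dfps}.

A single quota can be met by interpolating between two related trees. For several quotas, we instead decrease the squared distance to the target by small steps, in the spirit of Frank and Wolfe~\cite{fw}. The analysis uses a matroid exchange theorem of Greene and Magnanti~\cite{gm}. Exchanges of this kind were used to analyze local search in~\cite{lsv}.

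\section{Description of the BI-TTP}\label{sec:model}
There are $N$ cities $c_1,\dots,c_N$, and $c_1$ is the depot. The distances $d$ are rational and symmetric, and satisfy the triangle inequality. This is also assumed in~\cite{elrs}, and without it even the traveling salesman problem has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$. Each item $j$ lies in a city other than the depot and has an integer profit $p_j\ge1$ and an integer weight $w_j\ge0$. A city may hold several items. All numbers are encoded in binary. We write $p(\cdot)$, $w(\cdot)$, and $d(\cdot)$ for sums over sets, and $x_+=\max\{x,0\}$.

A solution consists of a tour $\A=(\alpha_1,\dots,\alpha_N)$ through all cities, with $\alpha_1=\alpha_{N+1}=1$, and a set $\Z$ of items. It is feasible if $w(\Z)\le W$, where $W>0$ is the capacity. Under load $x$, the thief moves at speed
\begin{equation}
v(x)=v_{\max}-\frac{x}{W}(v_{\max}-v_{\min}),
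\end{equation}
where $0<v_{\min}\le v_{\max}$. We put $\kappa=v_{\max}/v_{\min}$ and choose units so that $v_{\max}=1$. Then $\phi=1/v$ is convex and nondecreasing on $[0,W]$, with $\phi(0)=1$ and $\phi(W)=\kappa$. Let $W_i$ be the weight collected in the first $i$ cities of the tour. The objectives are to maximize $p(\Z)$ and to minimize
\begin{equation}
f(\A,\Z)=\sum\nolimits_{i=1}^N d_{\alpha_i,\alpha_{i+1}}\,\phi(W_i).
\end{equation}

\begin{theorem}\label{thm:main}
Fix a rational $\eps\in(0,1/20]$. Algorithm~\ref{alg:main} runs in polynomial time. For every feasible $(\A^*,\Z^*)$, its output contains a feasible $(\A,\Z)$ with
\begin{align}
p(\Z)&\ge(1-10\eps)\,p(\Z^*),\\
f(\A,\Z)&\le\gamma\,\frac{1+\eps}{1-\eps}\,f(\A^*,\Z^*).
\end{align}
If $\kappa\le10$, the same holds with $3.03$ in place of $\gamma$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Rescaling $\eps$ gives the factors $(1+\eps,\gamma+\eps)$. The proof uses only that $v$ is positive, nonincreasing, concave, and computable in polynomial time, so the theorem holds for all such speed laws.

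\section{Tree-based $\eps$-constraint method}\label{sec:method}
This section states the tree theorem, shows how a sequence of trees defines a solution, and presents the overall algorithm.

\subsection{Preliminaries on Multi-Quota Trees}
Let $(U,d)$ be a finite metric space with root $r$, in which distinct points may be at distance zero. Each point $x$ carries a vector $\mu(x)\in\mathbb{Q}_{\ge0}^k$. For a vertex set or subgraph $H$, let $\mu(H)$ be the sum over its vertices. For vectors, $|\cdot|$ denotes the $\ell_1$ norm.

\begin{theorem}\label{thm:tree}
Fix $k\ge1$ and a rational $\delta\in(0,1]$. In polynomial time, one can compute a list of trees containing $r$ with the following property. For every simple path $P$ that starts at $r$ and has $|\mu(P)|\le1$, some tree $T$ in the list satisfies
\begin{enumerate}
\item[(i)] $d(T)\le(1+\delta)\,d(P)$;
\item[(ii)] $\mu_a(T)\ge\mu_a(P)-\delta$ for $a=1,\dots,k$;
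\item[(iii)] $T$ contains every vertex $x$ of $P$ with $|\mu(x)|>\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:solve} and Appendix~\ref{app:tree}.
\end{proof}

\subsection{Quota Reformulation of the BI-TTP}
In the rest of this section, $k$ is the least integer with $(1+\eps)^{k-1}\ge\eps^{-2}$, and $\delta=\eps/k$. As in classical knapsack schemes~\cite{sahni}, the most profitable items are enumerated. A \emph{setting} consists of three choices.
\begin{enumerate}
\item A profit level $\Lambda\in\{1,2,4,\dots\}$, at most twice the total profit. Within the setting, all profits are divided by $\Lambda$. An item is then \emph{large} if $p_j>\delta$ and \emph{small} otherwise.
\item A set $G$ of large items with $p(G)\le1$ and $w(G)\le W$.
\item Quotas $q_1,\dots,q_k\in[0,1]$, each a multiple of $\delta$.
\end{enumerate}
Let $W'=W-w(G)$ and $\rho_a=\eps W'(1+\eps)^{a-1}$. The class $J_1$ consists of the small items with $w_j/p_j\le\rho_1$. For $2\le a\le k$, the class $J_a$ consists of the small items with $\rho_{a-1}<w_j/p_j\le\rho_a$. Only items of $G\cup J_1\cup\dots\cup J_k$ will be collected, and we call them \emph{eligible}.

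Let $T$ be a tree on a set of cities that includes the depot. Write $p_a(T)$ for the profit of the items of $J_a$ located in $T$, and $G\setminus T$ for the items of $G$ located outside $T$. Define
\begin{equation}\label{eq:omega}
\omega(T)=w(G\setminus T)+\sum\nolimits_{a=1}^k\rho_a\bigl(q_a-p_a(T)\bigr)_+ .
\end{equation}
This quantity bounds the weight that the thief must collect outside $T$. Let $T_0$ be the tree that consists of the depot alone. The setting is \emph{admissible} if $\omega(T_0)\le W$. In that case, $u(T)=\phi(\omega(T))\le\kappa$ is defined for every $T$, because $\omega(T)\le\omega(T_0)$.

\begin{lemma}\label{lem:assemble}
Take an admissible setting, trees $T_1,\dots,T_n$ containing the depot ($n\ge0$), and a tour of length $L_0$ through all cities. In polynomial time, one can construct a feasible solution with
\begin{align}
p(\Z)\ge{}& p(G)+\sum\nolimits_{a=1}^k\bigl(\min\{q_a,p(J_a)\}-\delta\bigr),\label{eq:profit}\\
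f(\A,\Z)\le{}&\sum\nolimits_{i=1}^n d(T_i)\bigl(u(T_{i-1})+u(T_i)\bigr)\notag\\
&+\tfrac12L_0\bigl(u(T_n)+1\bigr).\label{eq:time}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:assemble}.
\end{proof}

The profit bound does not depend on the trees, and the time bound involves only consecutive pairs of trees. Neither bound requires the trees to be disjoint or nested. This is why overlaps between the trees cost no profit.

\subsection{Sweeping the Profit Constraints}
For each admissible setting, we apply Theorem~\ref{thm:tree} with accuracy $\delta$ and $k+1$ coordinates. The root is the depot, and each eligible item $j$ is a point placed at its city. Its vector has the single nonzero entry $p_j$, in coordinate $a$ if $j\in J_a$ and in coordinate $k+1$ if $j\in G$. In each tree obtained, we replace the points by their cities and take a spanning tree of the result, which does not increase the length. These trees and $T_0$ form the list $\mathcal{T}$.

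Minimizing the right-hand side of~\eqref{eq:time} over all sequences from $\mathcal{T}$ is a shortest-path problem with source $T_0$. The arc from $T$ to $T'$ has length $d(T')(u(T)+u(T'))$, and the arc from $T$ to the sink has length $L_0(u(T)+1)/2$. Algorithm~\ref{alg:main} summarizes the method.

\begin{algorithm}[t]
\caption{Tree-based $\eps$-constraint method}\label{alg:main}
\textbf{Input:} A metric BI-TTP instance and the accuracy $\eps$.\\
\textbf{Output:} An approximate Pareto set.
\begin{algorithmic}[1]
\State Compute a tour through all cities whose length $L_0$ is at most $3/2$ times the minimum~\cite{christofides}. Record it with $\Z=\emptyset$.
\For{each admissible setting $(\Lambda,G,q)$}
\State Compute the list $\mathcal{T}$.
\State Find a sequence from $\mathcal{T}$ that minimizes~\eqref{eq:time}.
\State Record the solution given by Lemma~\ref{lem:assemble}.
\EndFor
\State \Return the non-dominated recorded solutions.
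\end{algorithmic}
\end{algorithm}

For the analysis, fix a feasible $(\A^*,\Z^*)$ whose tour has length $L$. For $u\ge1$, let $t(u)$ be the total length of its legs with $\phi(W_i)>u$. Summing over the legs gives
\begin{equation}\label{eq:layer}
f(\A^*,\Z^*)=L+\int_1^\infty t(u)\,\mathrm{d}u .
\end{equation}

\begin{lemma}\label{lem:setting}
If $\Z^*\ne\emptyset$, there is an admissible setting with the following two properties. First, the right-hand side of~\eqref{eq:profit} is at least $(1-10\eps)p(\Z^*)$. Second, for every $u\ge1$, the list $\mathcal{T}$ contains a tree $T$ with
\begin{equation}
d(T)\le(1+\eps)\,t(u),\qquad u(T)\le u/(1-\eps).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:setting}.
\end{proof}

\section{Finding solutions to the tree problem}\label{sec:solve}
This section gives the algorithm behind Theorem~\ref{thm:tree}. It first guesses a few vertices of the unknown path and then improves a tree through them by local search. With $k$ and $\delta$ as in that theorem, put
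\begin{equation}\label{eq:param}
\tau=\frac{\delta^2}{36},\quad
\eta=\frac{\tau^3}{225(k+4)},\quad
\sigma=\frac{\tau\eta}{k+4},\quad
\xi=\frac{\sigma}{8}.
\end{equation}

\subsection{Identification of a Skeleton}
A \emph{guess} consists of three choices.
\begin{enumerate}
\item A length $D$, by which all distances are divided. It ranges over the powers of $1+\delta/3$ between the smallest positive distance and $2|U|$ times the largest distance.
\item Distinct points $z_0=r,z_1,\dots,z_s$ with $1\le s\le3/\xi+1$. They form the \emph{skeleton} $S$.
\item A vector $Q\ge0$ with $|Q|\le1$ whose $k$ entries are multiples of $\xi/k$.
\end{enumerate}
Call $z_{i-1}z_i$ a \emph{link} if $d(z_{i-1},z_i)>\xi$, and let $\ell$ be $1$ minus the total length of the links.

The guess defines a connected graph $\Gamma$ with edge costs $\bar d$. Its vertices are the points of $S$ and all points $x$ with $|\mu(x)|\le\xi$ and $d(x,S)\le\xi$. Its edges are the pairs at distance at most $\xi$, with $\bar d=d$, and the links, with $\bar d=0$. Within $\Gamma$, we reset $\mu$ to zero on $S$. Thus $\bar d\le\xi$ on every edge, $|\mu|\le\xi$ on every vertex, and every vertex outside $S$ has a neighbor in $S$.

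A \emph{witness} for the guess is a simple path $P$ in $\Gamma$ that contains $S$, has both ends in $S$, and satisfies
\begin{equation}\label{eq:witness}
\bar d(P)\le\ell,\qquad|\mu(P)|\le1,\qquad|\mu(P)-Q|\le\xi .
\end{equation}
Witnesses are used only in the analysis.

\subsection{Iterative Improvement of the Tree}
For a tree $T$ in $\Gamma$ that contains $S$, define $\lambda\in\mathbb{R}^{k+1}$ by
\begin{equation}
\lambda_0=(\bar d(T)-\ell)_+,\qquad\lambda_a=\mu_a(T)-Q_a\quad(1\le a\le k).
\end{equation}
The potential to be decreased is $\Phi(T)=\sum_{a=0}^k\lambda_a^2$. We minimize its linearization with the following subroutine.

\begin{lemma}\label{lem:pc}
Take a connected graph with nonnegative rational edge costs, a vertex set $K\ni r$, and rational charges of either sign on the vertices outside $K$. The value of a subgraph is the sum of its edge costs and vertex charges. In polynomial time, one can find a tree containing $K$ whose value is at most that of every connected subgraph that contains $K$ and has degree at most two at all vertices outside $K$.
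\end{lemma}
\begin{proof}
See Appendix~\ref{app:pc}.
\end{proof}

\subsubsection{Cut a tree into pieces}
Suppose that each edge of a tree rooted at $r$ carries a nonnegative vector of norm at most $2\xi\le\eta$. The vector of a set of edges is the sum of their vectors, and its \emph{size} is the norm of that sum. While the tree has size at least $\eta$, take a deepest vertex with size at least $\eta$ below it. Each branch below this vertex has size less than $2\eta$. Collect branches until their total size reaches $\eta$, and remove them as one \emph{piece}. Any edges left at the end form a last piece.

The pieces are subtrees that partition the edges. Each has size less than $3\eta$, and all but at most one have size at least $\eta$. The \emph{top} of a piece is its vertex nearest to $r$ in the tree. Every vertex other than $r$ is a non-top vertex of exactly one piece.

\subsubsection{Replace a piece}
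Give each edge $e$ of $T$, with lower endpoint $x$, the vector $(\bar d(e),\mu(x))$, and cut $T$ into pieces $R_1,\dots,R_m$. Let $B$ consist of $S$ and all tops. For each $h$, put
\begin{gather*}
I_h=V(R_h)\setminus B,\qquad K_h=V(T)\setminus I_h,\\
F_h=E(T)\setminus E(R_h).
\end{gather*}
The sets $I_h$ partition $V(T)\setminus B$, and no edge of $F_h$ touches $I_h$. For a subgraph $H$ of $\Gamma$ containing $K_h$, the removed and inserted vectors are
\begin{align}
\y_h^-&=\bigl(\bar d(R_h),\,\mu(I_h)\bigr),\\
\y_h^+(H)&=\bigl(\bar d(E(H)\setminus F_h),\,\mu(V(H)\setminus K_h)\bigr).
\end{align}
Note that $|\y_h^-|\le3\eta$. Since $\lambda_0\ge0$, the expression
\begin{equation}\label{eq:linear}
\lambda\cdot\y_h^+(H)+\tau\,|\y_h^+(H)|
\end{equation}
is a sum of nonnegative edge costs and of charges on vertices outside $K_h$. Let $\widehat T_h$ be the tree that Lemma~\ref{lem:pc} returns for~\eqref{eq:linear} with $K=K_h$. The trees $\widehat T_h$ are the \emph{replacement candidates}.

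\subsubsection{Insert a piece}
A replacement may change too much for the linearization to be accurate. The term with $\tau$ in~\eqref{eq:linear} ensures that a small part of it is then useful by itself. Give each edge $e$ of $\widehat T_h$, with lower endpoint $x$, the vector $(\bar d(e),\mu(x))$. Set its first entry to zero if $e\in F_h$, and set its other entries to zero if $x\in V(T)$. Cut $\widehat T_h$ into pieces with respect to these vectors. For each piece $R$, add $R$ to $T$, join the top of $R$ to a neighbor in $S$ if it is not in $S$, and take a spanning tree. These trees are the \emph{insertion candidates}.

\begin{lemma}\label{lem:descent}
Suppose that the guess has a witness and that $4\tau<\Phi(T)\le1$. Then some candidate $T'$ satisfies $\Phi(T')\le\Phi(T)-\sigma$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:descent}.
\end{proof}

Algorithm~\ref{alg:local} repeats this step. The list in Theorem~\ref{thm:tree} consists of its outputs for all guesses, together with the star that joins $r$ to all points at distance zero from $r$.

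\begin{algorithm}[t]
\caption{Iterative approach for one guess}\label{alg:local}
\textbf{Input:} A guess $(D,z_0,\dots,z_s,Q)$.\\
\textbf{Output:} A tree containing the skeleton.
\begin{algorithmic}[1]
\State $T\gets$ the path $z_0z_1\cdots z_s$
\For{$i=1,\dots,\lceil1/\sigma\rceil$}
\If{$\Phi(T)>4\tau$}
\State Compute all candidates of both kinds for $T$.
\State $T\gets$ a candidate with the smallest $\Phi$
\EndIf
\EndFor
\State \Return $T$
\end{algorithmic}
\end{algorithm}

\subsection{Computational Complexity}\label{sec:complexity}
There are polynomially many values of $D$, at most $|U|^{O(1/\xi)}$ skeletons, and at most $(k/\xi+1)^k$ vectors $Q$. Here $1/\xi=O(k^2\delta^{-8})$. Each iteration of Algorithm~\ref{alg:local} calls Lemma~\ref{lem:pc} fewer than $|U|$ times and evaluates $O(|U|^2)$ candidates, whether or not a witness exists.

In Algorithm~\ref{alg:main}, we have $k=O(\eps^{-1}\log(1/\eps))$ and $\delta=\eps/k$. The number of levels $\Lambda$ is linear in the input length, $G$ has fewer than $1/\delta$ items, and there are at most $(1/\delta+1)^k$ quota vectors. The total time is therefore a polynomial in the input length, of degree $O(\eps^{-18}\log^{10}(1/\eps))$.

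\section{Analytical Results}\label{sec:compare}
\subsection{Comparison with State-of-the-art Methods}
Table~\ref{tab:compare} lists the worst-case factors. The benchmark suite of~\cite{poly}, which is used in~\cite{viet}, has $\kappa=10$.

\begin{table}[t]
\centering
\caption{Worst-case factors for the metric BI-TTP}\label{tab:compare}
\begin{tabular}{lcc}
\toprule
Method & Profit & Travel time\\
\midrule
QA iteration~\cite{viet}, exact solver & any finite & $\ge(1+\kappa)/2$\\
Eube et al.~\cite{elrs} & $9+\eps$ & $9+\eps$\\
Theorem~\ref{thm:main} & $1+\eps$ & $3.5912+\eps$\\
Theorem~\ref{thm:main}, $\kappa\le10$ & $1+\eps$ & $3.03+\eps$\\
\bottomrule
\end{tabular}
\end{table}

The first row concerns the following procedure. For each profit interval, the method of~\cite{viet} starts from $b_1=\dots=b_N=1$. It minimizes $\sum_iWd_{\alpha_i,\alpha_{i+1}}/b_i$ over the feasible solutions in the interval that satisfy $Wv(W_i)\ge b_i$ for all $i$. It then refines the picking plan on the same route, sets $b_i=Wv(W_i)$, and repeats.

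\begin{proposition}\label{prop:qa}
For all rational $\kappa\ge1$ and integers $n\ge3$, there is a metric instance with $2n$ cities and one item with the following property. Even if every minimization is exact, each solution of positive profit produced by this procedure takes at least $n(1+\kappa)/(2n+2\kappa)$ times the minimum time for that profit.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:qa}.
\end{proof}

For $\kappa=10$, this ratio tends to $5.5$, which exceeds our upper bound. The proposition is consistent with the convergence result of~\cite{viet}, since the iteration converges to a suboptimal solution.

\subsection{Limits of the Guarantee}
A $(1,\beta)$-approximate Pareto set contains an optimal knapsack solution. Hence, as observed in~\cite{elrs}, some loss in profit is unavoidable unless $\mathrm{P}=\mathrm{NP}$. Under the same assumption, no time factor below $123/122$ is possible, because the problem contains the metric traveling salesman problem~\cite{kls}. We do not claim that $\gamma$ is optimal.

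Theorem~\ref{thm:main} covers the speed law of the BI-TTP and other concave laws, but not all of the monotone laws allowed in~\cite{elrs}. Moreover, the degree of the running time is far too large for practical use. We make no claim about empirical performance.

\section{Conclusion}\label{sec:conclusion}
We have shown that the Pareto front of the metric BI-TTP can be approximated in polynomial time with an arbitrarily small loss in profit and a factor below $3.6$ in travel time. Profit quotas on classes of items separate packing from routing, and a local search meets all quotas with trees that are nearly as short as the best paths. It remains open whether the time factor can be reduced further, and whether the degree of the running time can be made independent of $\eps$.

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:assemble}}\label{app:assemble}
\begin{proof}
Label each city other than the depot by the least $i\ge1$ such that $T_i$ contains it, or by $n+1$ if there is none. Items inherit the labels of their cities. In each class $J_a$, sort the items by nondecreasing label and select the longest prefix with profit at most $q_a$. Let $\Z$ consist of these items and $G$. Either all of $J_a$ is selected, or the selected profit exceeds $q_a-\delta$. This proves~\eqref{eq:profit}.

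Fix $i\in\{0,\dots,n\}$. If a selected item of $J_a$ has a label greater than $i$, then all items of $J_a$ located in $T_i$ are selected. Hence the selected items of $J_a$ with labels greater than $i$ have profit at most $(q_a-p_a(T_i))_+$, and their weight is at most $\rho_a$ times this amount. By~\eqref{eq:omega},
\begin{equation}\label{eq:load}
w(\{j\in\Z:\ j\text{ has label}>i\})\le\omega(T_i).
\end{equation}
For $i=0$, this gives $w(\Z)\le W$.

Round $i$ is a closed tour through the depot and the cities with label $i$. For $i\le n$, doubling $T_i$ and shortcutting gives such a round of length at most $2d(T_i)$. Shortcutting the given tour gives round $n+1$, of length at most $L_0$. The thief performs the rounds in the order $n+1,n,\dots,1$.

Consider a round that starts with load $x'$ and ends with load $x''$. If an edge is crossed with load $x$ in one direction of the round, it is crossed with load $x'+x''-x$ in the other. By convexity,
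\[
\phi(x)+\phi(x'+x''-x)\le\phi(x')+\phi(x'').
\]
The better direction therefore takes at most $(\phi(x')+\phi(x''))/2$ times the length of the round. By~\eqref{eq:load}, round $i\le n$ has $x'\le\omega(T_i)$ and $x''\le\omega(T_{i-1})$. Round $n+1$ has $x'=0$ and $x''\le\omega(T_n)$. Summing over the rounds gives the bound in~\eqref{eq:time}.

Finally, skip the intermediate visits to the depot. The load does not change there, so the time does not increase. The resulting tour visits every city once.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:setting}}\label{app:setting}
\begin{proof}
Choose $\Lambda$ so that $1/2<p(\Z^*)\le1$ after scaling, and let $G$ be the set of large items of $\Z^*$. Put $p_a^*=p(\Z^*\cap J_a)$. Let $q_a$ be the largest multiple of $\delta$ that is at most $((1-2\eps)p_a^*-\delta)_+$.

\emph{Profit.} The ineligible items of $\Z^*$ have total weight at most $W'$, and each satisfies $w_j>\rho_kp_j\ge W'p_j/\eps$. If $W'=0$, there are none, and otherwise their profit is at most $\eps$. Moreover, $(1-2\eps)p_a^*-2\delta\le q_a\le p(J_a)$. The right-hand side of~\eqref{eq:profit} is thus at least
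\begin{align*}
(1-2\eps)\bigl(p(\Z^*)-\eps\bigr)-3k\delta
&\ge(1-2\eps)p(\Z^*)-4\eps\\
&\ge(1-10\eps)p(\Z^*).
\end{align*}

\emph{Load.} Let $\Z^\circ\subseteq\Z^*$ and $p_a^\circ=p(\Z^\circ\cap J_a)$. Suppose that a tree $T$ satisfies
\begin{equation}\label{eq:covers}
G\setminus T\subseteq\Z^\circ,\qquad p_a(T)\ge p_a^*-p_a^\circ-\delta\ \text{ for all }a.
\end{equation}
If $q_a>0$, then $q_a\le(1-2\eps)p_a^*-\delta$, and so $q_a-p_a(T)\le p_a^\circ-2\eps p_a^*$. Since $p_a^\circ\le p_a^*$, we have in all cases
\[
(q_a-p_a(T))_+\le(1-2\eps)p_a^\circ .
\]
For $a\ge2$, the definition of $J_a$ gives $\rho_ap_a^\circ\le(1+\eps)w(\Z^\circ\cap J_a)$. For $a=1$, we have $\rho_1p_1^\circ\le\eps W'$. Using $(1-2\eps)(1+\eps)\le1-\eps$ and $w(G)+W'=W$, we obtain
\begin{align}
\omega(T)&\le w(\Z^\circ\cap G)+(1-\eps)w(\Z^\circ\setminus G)+\eps W'\notag\\
&\le(1-\eps)w(\Z^\circ)+\eps W.\label{eq:mix}
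\end{align}
The tree $T_0$ satisfies~\eqref{eq:covers} with $\Z^\circ=\Z^*$, so the setting is admissible. Since $v$ is nonincreasing, concave, and positive, \eqref{eq:mix} also gives $v(\omega(T))\ge(1-\eps)v(w(\Z^\circ))$. Thus~\eqref{eq:covers} implies
\begin{equation}\label{eq:slow}
u(T)\le\phi(w(\Z^\circ))/(1-\eps).
\end{equation}

\emph{Trees.} Fix $u\ge1$. If $\phi(w(\Z^*))\le u$, take $T=T_0$ and apply~\eqref{eq:slow} with $\Z^\circ=\Z^*$. Otherwise, let $i$ be the first position on $\A^*$ with $\phi(W_i)>u$, and let $\Z^\circ$ be the items collected before position $i$. Then $\phi(w(\Z^\circ))\le u$, and the part of the tour from position $i$ to its end has length $t(u)$.

Let $P$ start at the depot and visit the eligible items of $\Z^*\setminus\Z^\circ$ in reverse order of collection. Then $d(P)\le t(u)$ and $|\mu(P)|\le1$. Consider the tree that Theorem~\ref{thm:tree} provides for $P$. By~(i), its length is at most $(1+\eps)t(u)$. By~(ii) and~(iii), the corresponding member of $\mathcal{T}$ satisfies~\eqref{eq:covers}. Now~\eqref{eq:slow} completes the proof.
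\end{proof}

\subsection{Proof of Lemma~\ref{lem:pc}}\label{app:pc}
\begin{proof}
We use the recursion of~\cite{dfps} and check that it permits branching at $K$. Replace each edge by two opposite arcs, and give missing arcs infinite cost. If a vertex has a positive charge, add it to the cost of every arc entering that vertex. A vertex with charge $\pi$ receives the penalty $(-\pi)_+$, and the vertices of $K$ receive an infinite penalty.

A \emph{walk system} is a sequence of directed walks. Each starts at $r$ or at a vertex of infinite penalty that an earlier walk visits. The \emph{price} of a walk system, or of an arborescence rooted at $r$, is its arc cost, counted with multiplicity, plus the penalties of the non-root vertices it misses.

For a tree that contains $K$ and is oriented away from $r$, price and value differ by a constant. Take any subgraph of the kind described in the lemma. Orienting one of its spanning trees away from $r$ and cutting it at $K$ gives a walk system. It therefore suffices to find an arborescence whose price is at most that of every walk system. Its price is then finite, so it contains $K$ and uses no missing arc.

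We use induction on the number of vertices, and the case of one vertex is trivial. Throughout, every vertex remains reachable from $r$ at finite cost. For each $x\ne r$, let $\theta_x$ be the minimum of its penalty and the costs of its entering arcs, and subtract $\theta_x$ from all of these. The price of every arborescence drops by exactly $\sum_x\theta_x$. The price of every walk system drops by at least this amount, since each visited non-root vertex is entered at least once. So it suffices to solve the reduced instance.

\emph{Case 1: some $x\ne r$ has penalty zero.} Delete $x$, and let the cost of each remaining arc be the smaller of its own cost and the cost of the detour through $x$. No walk starts at $x$. Skipping $x$ thus turns every walk system into one of the smaller instance, with no larger price. Solve that instance, expand the detours, and take a spanning arborescence of the result. This does not increase the price.

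\emph{Case 2: all non-root penalties are positive.} Then each $x\ne r$ has an entering arc of cost zero. Choose one for each $x$. If these arcs form a spanning arborescence, its price is zero and we return it. Otherwise, they contain a cycle that avoids $r$. Contract this cycle, add up its penalties, and keep the cheapest of any parallel arcs. Infinite penalties remain infinite, so every walk system maps to a walk system of no larger price. Solve the smaller instance. If the solution contains the contracted vertex, restore the cycle at cost zero and take a spanning arborescence. Again the price does not increase.

Each level of the recursion removes a vertex and takes polynomial time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:descent}}\label{app:descent}
We use the following theorem of Greene and Magnanti~\cite{gm}. If $X$ and $Y$ are bases of a matroid and $X_1,\dots,X_m$ partition $X$, then $Y$ has a partition $Y_1,\dots,Y_m$ such that $(X\setminus X_h)\cup Y_h$ is a basis for every $h$. Empty parts are allowed.

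\begin{proof}
Since $\Phi(T)\le1$, all entries of $\lambda$ lie in $[-1,1]$. The size of $T$ is therefore at most $(\ell+1)+(|Q|+k)\le k+3$. Hence $1\le m\le(k+4)/\eta$, and~\eqref{eq:param} gives
\begin{equation}\label{eq:m}
\tau/m\ge\sigma,\qquad m\xi\le\tau/8 .
\end{equation}

\emph{Step 1: distribute the witness among the pieces.} Let $P$ be a witness. At most $m$ vertices of $B$ lie outside $P$. Attach each of them to a neighbor in $S$, and call the resulting tree $P'$. Every vertex of $P'$ outside $B$ has degree two in $P'$, and
\begin{equation}\label{eq:Pprime}
\bar d(P')\le\ell+m\xi,\qquad|\mu(P')-Q|\le(m+1)\xi .
\end{equation}
Let $C=V(T)\cap V(P')$, so that $B\subseteq C$. Suppressing the vertices of $P'$ outside $C$ gives a tree $Y$ on $C$. Its edges stand for edge-disjoint paths of $P'$ whose inner vertices avoid $T$.

For each $h$, let $X_h$ be any tree of new auxiliary edges on $C\cap V(R_h)$. The union $X$ of these trees is connected, because pieces meet only in $B$. It has $|C|-1$ edges, because all tops lie in $C$ and each vertex of $C\setminus\{r\}$ is a non-top vertex of exactly one piece. Thus $X$ and $Y$ are spanning trees of a multigraph on $C$. The exchange theorem, applied to its graphic matroid, gives a partition $Y_1,\dots,Y_m$ of $Y$ such that each $(X\setminus X_h)\cup Y_h$ is a spanning tree on $C$.

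Let $H_h$ consist of the vertices $K_h\cup C$, the edges $F_h$, and the paths represented by $Y_h$. For $g\ne h$, the ends of each edge of $X_g$ are joined within $R_g$, whose edges lie in $F_h$. So $C$ lies in one component of $H_h$. Every other vertex of $H_h$ lies on such a piece $R_g$ or on a path of $Y_h$, and hence $H_h$ is connected. A vertex of $H_h$ outside $K_h$ is not in $B$ and meets no edge of $F_h$, so its degree is at most two. By Lemma~\ref{lem:pc}, the value of~\eqref{eq:linear} at $\widehat T_h$ is at most its value at $H_h$.

\emph{Step 2: average over the pieces.} The set $V(H_h)\setminus K_h$ consists of $C\cap I_h$ and the inner vertices of the paths of $Y_h$. These sets partition $V(P')\setminus B=V(P)\setminus B$. Consequently, for some $\ell'\le\bar d(P')$,
\begin{align*}
\sum\nolimits_h\y_h^+(H_h)&=\bigl(\ell',\ \mu(P')-\mu(B)\bigr),\\
\sum\nolimits_h\y_h^-&=\bigl(\bar d(T),\ \mu(T)-\mu(B)\bigr).
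\end{align*}
The first sum has nonnegative terms and norm at most $2+m\xi$. By the definition of $\lambda$,
\[
\lambda\cdot\bigl(\ell-\bar d(T),\,Q-\mu(T)\bigr)=-\Phi(T).
\]
Together with~\eqref{eq:m} and~\eqref{eq:Pprime}, this yields
\begin{multline*}
\sum\nolimits_h\Bigl[\lambda\cdot\bigl(\y_h^+(H_h)-\y_h^-\bigr)+\tau|\y_h^+(H_h)|\Bigr]\\
\le-\Phi(T)+(2m+1)\xi+\tau(2+m\xi)\le-\tau .
\end{multline*}
By Step~1 and~\eqref{eq:m}, there is an $h$ for which $\y^+=\y_h^+(\widehat T_h)$ and $\y^-=\y_h^-$ satisfy
\begin{equation}\label{eq:gain}
\lambda\cdot(\y^+-\y^-)+\tau|\y^+|\le-\sigma .
\end{equation}

\emph{Step 3: extract a small move.} Say that $\Delta\in\mathbb{R}^{k+1}$ \emph{describes} a candidate $T'$ if $\bar d(T')\le\bar d(T)+\Delta_0$ and $\mu_a(T')=\mu_a(T)+\Delta_a$ for all $a\ge1$. We claim that some candidate is described by a vector with
\begin{equation}\label{eq:move}
\lambda\cdot\Delta\le-\sigma,\qquad|\Delta|\le15\eta/\tau .
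\end{equation}
If $|\y^+|\le12\eta/\tau$, then $\Delta=\y^+-\y^-$ describes $\widehat T_h$ and satisfies~\eqref{eq:move}.

Suppose instead that $|\y^+|>12\eta/\tau$. The vectors of the pieces of $\widehat T_h$ add up to
\[
\y'=\y^+-\bigl(0,\mu(V(\widehat T_h)\cap I_h)\bigr).
\]
Both $\y^+-\y'$ and $\y^-$ have norm at most $3\eta$, so~\eqref{eq:gain} gives
\[
\lambda\cdot\y'\le6\eta-\tau|\y^+|\le-\tau|\y^+|/2 .
\]
There are at most $|\y'|/\eta+1\le2|\y^+|/\eta$ pieces. Hence some piece $R$ has a vector $\y_R$ with
\[
\lambda\cdot\y_R\le-\tau\eta/4\le-5\sigma/4 .
\]
In the insertion candidate of $R$, only the joining edge and the top of $R$ are not accounted for by $\y_R$. This candidate is therefore described by a vector $\Delta$ with $|\Delta-\y_R|\le2\xi=\sigma/4$. It follows that $\lambda\cdot\Delta\le-\sigma$ and $|\Delta|\le4\eta$, which proves the claim.

Finally, if $\Delta$ describes $T'$, then $(\bar d(T')-\ell)_+\le|\lambda_0+\Delta_0|$. By~\eqref{eq:move} and~\eqref{eq:param},
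\begin{align*}
\Phi(T')&\le\Phi(T)+2\lambda\cdot\Delta+|\Delta|^2\\
&\le\Phi(T)-2\sigma+225\eta^2/\tau^2=\Phi(T)-\sigma.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}\label{app:tree}
\begin{proof}
The running time is bounded in Section~\ref{sec:complexity}. If $d(P)=0$, the star of length zero contains all vertices of $P$, and we are done. Otherwise, some permitted $D$ satisfies $d(P)\le D\le(1+\delta/3)d(P)$. Divide the distances by this $D$.

Write $P=x_0x_1\cdots x_n$, and let $l_i\le1$ be its length up to $x_i$. Mark $x_0$, $x_n$, and every vertex $x$ of $P$ with $|\mu(x)|>\xi$. Also mark $x_{i-1}$ and $x_i$ whenever $(l_{i-1},l_i]$ contains a multiple of $\xi$. At most $2+3/\xi$ vertices are marked. Take them as the skeleton, in their order along $P$.

Between consecutive marked vertices, $P$ either is a single edge or has length less than $\xi$. So every vertex of $P$ belongs to $\Gamma$, and the links are exactly the edges of $P$ that are longer than $\xi$. Hence $P$ is a path in $\Gamma$ with $\bar d(P)\le\ell$. After resetting $\mu$ on $S$, obtain $Q$ by rounding each entry of $\mu(P)$ down to a multiple of $\xi/k$. Then $P$ is a witness.

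By the triangle inequality, the initial tree of Algorithm~\ref{alg:local} has cost at most $\bar d(P)\le\ell$. Its potential is thus $\sum_aQ_a^2\le1$. Every candidate contains $S$, so by Lemma~\ref{lem:descent} the algorithm returns a tree $T$ that contains $S$ and has $\Phi(T)\le4\tau=(\delta/3)^2$.

In particular, $\bar d(T)\le\ell+\delta/3$. The links have total length $1-\ell$, so $d(T)\le1+\delta/3$. In the original units, this is at most $(1+\delta/3)^2d(P)\le(1+\delta)d(P)$, which is~(i). Next, $\mu_a(T)\ge Q_a-\delta/3\ge\mu_a(P)-\delta$. Restoring $\mu$ on $S$ adds the same amount to $\mu_a(T)$ and $\mu_a(P)$, which gives~(ii). Property~(iii) holds because $T$ contains $S$ and $\xi\le\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
The running time is bounded in Section~\ref{sec:complexity}, and discarding dominated solutions does not affect the guarantee. We have $L_0\le3L/2$. If $\Z^*=\emptyset$, the first recorded solution suffices. Otherwise, consider the solution $(\A,\Z)$ recorded for the setting of Lemma~\ref{lem:setting}. By Lemmas~\ref{lem:assemble} and~\ref{lem:setting}, it is feasible and has the required profit.

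Take any numbers $u_0\ge\kappa$ and $u_1,\dots,u_n\ge1$. For $i\ge1$, let $T_i$ be the tree that Lemma~\ref{lem:setting} provides for $u_i$. The algorithm minimizes~\eqref{eq:time} over all sequences, and $u(T_0)\le u_0$. Therefore
\begin{multline}\label{eq:levels}
\frac{1-\eps}{1+\eps}\,f(\A,\Z)\le\sum\nolimits_{i=1}^nt(u_i)(u_{i-1}+u_i)\\
+\tfrac34L(u_n+1).
\end{multline}
We average this inequality over $\theta$, uniformly distributed in $[0,1]$.

For general $\kappa$, choose $n\ge1$ with $\gamma^n\ge\kappa$ and put $u_i=\gamma^{n-i+\theta}$ for $0\le i\le n$. The mean of the sum in~\eqref{eq:levels} is
\[
(1+\gamma)\int_0^n\gamma^st(\gamma^s)\,\mathrm{d}s
=\frac{1+\gamma}{\ln\gamma}\int_1^{\gamma^n}t(u)\,\mathrm{d}u,
\]
and $(1+\gamma)/\ln\gamma=\gamma$. The mean of $u_n$ is $(\gamma-1)/\ln\gamma<2.03$, so the last term has mean at most $2.28L\le\gamma L$. By~\eqref{eq:layer}, the right-hand side of~\eqref{eq:levels} has mean at most $\gamma f(\A^*,\Z^*)$.

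For $\kappa\le10$, put $\beta=3.03$, $n=1$, $u_0=10$, and $u_1=11e^{\theta/\beta}-10$. Since $\mathrm{d}u_1/\mathrm{d}\theta=(u_0+u_1)/\beta$, the sum has mean at most $\beta\int_1^\infty t(u)\,\mathrm{d}u$. Using $e^{1/\beta}<1.3911$, the mean of $u_1+1$ is
\[
11\beta\bigl(e^{1/\beta}-1\bigr)-9<4.04 .
\]
The last term thus has mean at most $\beta L$, and~\eqref{eq:layer} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:qa}}\label{app:qa}
\begin{proof}
Arrange $c_1,\dots,c_{2n}$ on a cycle. Neighbors on the cycle are at distance $1$, and all other pairs are at distance $2$, which is a metric. Let $v_{\max}=1$, $v_{\min}=1/\kappa$, and $W=\lceil\kappa\rceil$. Place one item of weight $W$ and profit $1$ at $c_{n+1}$.

For any positive $b_i$, the two orientations of the cycle are the only routes that minimize $\sum_iWd_{\alpha_i,\alpha_{i+1}}/b_i$, since they alone use only legs of length $1$. In the first iteration, $Wv_{\min}\ge1$, so the cycle is feasible whenever the profit interval is. After each update of $b$, the current solution remains feasible. The refinement does not change the route. By induction, every iterate follows the cycle, and any iterate that collects the item takes time $n+n\kappa$.

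On the other hand, the tour $c_1,\dots,c_n,c_{2n},c_{2n-1},\dots,c_{n+1},c_1$ covers distance $2n$ without load and distance $2$ with the item. It takes time $2n+2\kappa$.
\end{proof}

\end{document}
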